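\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6in,8.5in},centering]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\p{\partial}
\def\W{\mathcal W}
\def\tO{\widetilde\Omega}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Heat kernels and partial data inverse problems]{Heat kernels and partial data uniqueness for reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Feizmohammadi, Kian and Uhlmann that a time-dependent analytic reaction term is determined by Dirichlet and Neumann data on an arbitrary open part of the boundary. The proof uses two Dirichlet heat kernels with the same spatial pole. An explicit average over their two time parameters leads to the spherical means of the unknown coefficient. No quasimodes, Runge approximation or controllability theorems are needed. The same argument shows that the linearized partial Dirichlet-to-Neumann map of the heat equation is injective on all bounded potentials, without the earlier assumption that the potential is known near the initial and final times.
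\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be bounded, open and connected, with smooth boundary and outer unit normal $\nu$. Throughout the paper we fix $T>0$ and a nonempty open set $\Gamma\subset\p\Omega$, and we write $M=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\p\Omega$. The reaction terms under study are the functions $a:\overline M\times\R\to\R$ with the following property.
\begin{itemize}
\item[{\bf(H)}] For some $\alpha\in(0,1)$, the map $\mu\mapsto a(\cdot,\cdot,\mu)$ is real analytic from $\R$ to $C^{\frac\alpha2,\alpha}(\overline M)$, and it vanishes at $\mu=0$ together with its first derivative.
\end{itemize}
If $f$ is small in $C^{1+\frac\alpha2,2+\alpha}(\overline\Sigma)$ and $f=\p_tf=0$ at $t=0$, then the problem
\begin{equation}\label{semi}
\begin{cases}
\p_tu-\Delta u+a(t,x,u)=0&\text{on }M,\\
u=f&\text{on }\Sigma,\\
u|_{t=0}=0&\text{on }\Omega
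\end{cases}
\end{equation}
is uniquely solvable in $C^{1+\frac\alpha2,2+\alpha}(\overline M)$, see \cite[Proposition 3.1]{KLL}. For such $f$ with $\supp f\subset(0,T)\times\Gamma$, the local Dirichlet-to-Neumann map is
$$\mathcal N_a^\Gamma(f)=\p_\nu u|_{(0,T)\times\Gamma}.$$
\begin{itemize}
\item[{\bf(IP1)}] Does $\mathcal N_a^\Gamma$ determine $a$?
\end{itemize}
For $\Gamma=\p\Omega$ this question goes back to Isakov \cite{Is93}, who also used data at the final time; see \cite{KiUh} for lateral data alone. Feizmohammadi, Kian and Uhlmann answered it for arbitrary $\Gamma$. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{FKU}}]\label{thm_semi}
If $a_1$ and $a_2$ satisfy {\rm(H)} and $\mathcal N_{a_1}^\Gamma=\mathcal N_{a_2}^\Gamma$, then $a_1=a_2$.
\end{theorem}

A linear problem lies behind this theorem. For $q\in L^\infty(M)$, replace $a(t,x,u)$ in \eqref{semi} by $q(t,x)u$. Each $f\in H^{\frac34,\frac32}(\Sigma)$ with $f|_{t=0}=0$ then gives a unique solution $u$ in $H^{1,2}(M)=H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$, see \cite{LM}. When $\supp f\subset(0,T]\times\Gamma$, put
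$$\Lambda_q^\Gamma f=\p_\nu u|_{(0,T)\times\Gamma},\qquad
\mathcal S_q^\Gamma f=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\Lambda^\Gamma_{\varepsilon q}f.$$
A time-dependent $q$ can be recovered from partial Dirichlet-to-Neumann maps under geometric conditions on the measurement sets \cite{Bu,ChKi,KLL}, or when it is known near $\Sigma$ \cite{CaKi}. For general $\Gamma$, the linearized question was posed in \cite{FKU}.
\begin{itemize}
\item[{\bf(IP2)}] Does $\mathcal S_q^\Gamma$ determine $q$?
\end{itemize}
By \cite[Theorem 1.2]{FKU}, it does if $q$ is known for $t$ near $0$ and near $T$. Our proof does not need this assumption.

\begin{theorem}\label{thm_lin}
If $q_1,q_2\in L^\infty(M)$ and $\mathcal S_{q_1}^\Gamma=\mathcal S_{q_2}^\Gamma$, then $q_1=q_2$.
\end{theorem}

As in \cite{FKU}, both theorems come from a completeness property of products of solutions. Consider the real functions $u\in C^\infty(\overline M)$ whose trace on $\overline\Sigma$ is supported in $[0,T]\times\Gamma$. Among them, let $\W_+$ consist of the solutions of $\p_tu-\Delta u=0$ that vanish near $t=0$, and let $\W_-$ consist of the solutions of $\p_tu+\Delta u=0$ that vanish near $t=T$.

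\begin{theorem}\label{thm_density}
Let $q\in L^\infty(M)$. If
\begin{equation}\label{orth}
\int_Mq\,u\,v\,dx\,dt=0\qquad\text{for all }u\in\W_+,\ v\in\W_-,
\end{equation}
then $q=0$.
\end{theorem}

This contains \cite[Theorem 1.3]{FKU}, where $q$ must vanish near $t=0$ and $t=T$, and where \eqref{orth} is assumed for solutions with arbitrary initial and final values.

Let us compare the two proofs. The one in \cite{FKU} constructs exponentially accurate spherical quasimodes and expands their product as an analytic symbol. The resulting weighted Laplace transform is reduced to a Volterra equation, and the angular dependence is recovered by a spectral argument on a hemisphere. Runge approximation and layer stripping make the result global. Finally, approximate controllability and the Lebeau--Robbiano null controllability theorem \cite{LR} deal with the two ends of the time interval.

We keep from \cite{FKU} the idea of probing with spheres and concluding from the exponential decay of a Laplace transform, but we use none of the steps just listed. We test \eqref{orth} with Dirichlet heat kernels having poles at $(s,y)$ and $(s',y)$. Up to an exponentially small error, their product is a multiple of one Gaussian centred at $y$, with variance proportional to $(t-s)(s'-t)/(s'-s)$. The main point is an exact formula, Lemma~\ref{lem_average}: averaging over short intervals $(s,s')$ inside a fixed interval has the effect of shrinking the variance while the interval stays fixed. This gives an ordinary Laplace transform, with no symbol to expand, and then the spherical means of $q(t,\cdot)$ about $y$. The argument is local in time, which is why no control theory appears. We have not found Lemma~\ref{lem_average} in the literature.

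The other ingredients are known. Integrating a coefficient against two Green functions of a larger domain, and continuing in the poles, belongs to Isakov's method of singular solutions \cite{Is88}; see \cite{DV,EI} for parabolic equations. Continuation of Green kernels is also central to the recent work \cite{CFKU,OA} on the local Calder\'on problem. The comparison with the free heat kernel is Kac's principle of not feeling the boundary \cite{Kac}. Lemmas~\ref{lem_laplace} and~\ref{lem_balls} and Abel's inversion are classical, and we include their proofs. The elliptic model for Theorem~\ref{thm_density} is due to Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU}, and a short proof of its local step for $n\geq3$ is given in \cite[Section 2.3]{FK}. We do not use these elliptic results. The passage to Theorem~\ref{thm_semi} is a one-parameter form of the higher order linearization method of \cite{KLU}, which was applied to elliptic partial data problems in \cite{KU,LLLS}.

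\subsection{Organization of the paper}
Section~\ref{sec_prelim} lists the textbook facts about the heat equation that we use. Section~\ref{sec_local} contains the averaging formula and a local form of Theorem~\ref{thm_density}. Theorems~\ref{thm_lin} and~\ref{thm_density} are deduced in Section~\ref{sec_global}, and Theorem~\ref{thm_semi} in Section~\ref{sec_semi}.

\section{Preliminaries}\label{sec_prelim}

We write $B(y,r)$ for the open ball with centre $y$ and radius $r$. The free heat kernel is $k(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$ for $t>0$, and $k(t,x)=0$ for $t\leq0$. Besides the maximum principle, we use the fact that a continuous distributional solution of the forward or backward heat equation is smooth, and real analytic in the space variables; see for instance \cite[Section 2.3]{Ev}.

We first push the boundary outwards along $\Gamma$. Take a nonzero $\psi\in C_0^\infty(\Gamma)$ with $\psi\geq0$, and set
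$$\tO=\Omega\cup\{x+\rho\,\nu(x):x\in\p\Omega,\ 0\leq\rho<\psi(x)\},\qquad d(y)=\dist(y,\p\tO).$$
For small $\psi$ this is a bounded connected open set with smooth boundary. The open set $\omega=\tO\setminus\overline\Omega$ is nonempty, and $\p\Omega\setminus\supp\psi\subset\p\tO$.

The Dirichlet heat kernel of $\tO$ is
$$K(t,x,y)=k(t,x-y)-H(t,x,y).$$
Here, for $y\in\tO$, the function $H(\cdot,\cdot,y)$ solves the heat equation on $\R\times\tO$, is smooth up to the boundary, vanishes for $t\leq0$, and equals $k(t,x-y)$ for $x\in\p\tO$. It is classical \cite[Chapter VII]{Ch} that
\begin{equation}\label{K_basic}
0<K(t,x,y)=K(t,y,x)\leq k(t,x-y),\qquad t>0,\quad x,y\in\tO.
\end{equation}
If $0<R<d(y)$, the maximum principle gives
\begin{equation}\label{H_est}
0\leq H(t,x,y)\leq\sup_{0<t'\leq t}(4\pi t')^{-n/2}e^{-d(y)^2/(4t')}\leq Ce^{-R^2/(4t)},\qquad t>0,\quad x\in\tO,
\end{equation}
where $C$ depends only on $n$, $d(y)$ and $R$. Kernels with poles in $\omega$ are smooth on $\R\times\overline\Omega$ and vanish for $x\in\p\Omega\setminus\supp\psi$. Therefore, as functions of $(t,x)$,
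\begin{equation}\label{admissible}
K(t-s,x,y)\in\W_+,\quad K(s'-t,x,z)\in\W_-\qquad\text{for }s,s'\in(0,T),\ y,z\in\omega.
\end{equation}

We represent $q\in L^\infty(M)$ by a bounded Borel function on $\R^{1+n}$ that vanishes outside $M$. For $0<s<s'<T$ and $y,z\in\tO$, define
\begin{equation}\label{def_Phi}
\Phi(s,y;s',z)=\int_Mq(t,x)\,K(t-s,x,y)\,K(s'-t,x,z)\,dx\,dt.
\end{equation}
The integral converges absolutely by \eqref{K_basic} and the semigroup property of $k$.

\section{Local completeness result}\label{sec_local}

This section proves that the values of $\Phi$ at $y=z$ determine $q$ nearby.

\begin{theorem}\label{thm_loc}
Let $q\in L^\infty(M)$ and $y_0\in\tO$. Suppose that $\Phi(s,y;s',y)=0$ for all $0<s<s'<T$ and all $y$ in a neighbourhood of $y_0$. Then $q=0$ almost everywhere on $(0,T)\times B(y_0,d(y_0)/2)$.
\end{theorem}

\subsection{Preliminaries}
The first lemma is proved by Phragm\'en's device, compare \cite[Section VI.5]{Yo}. The second is the moment argument for spherical means, compare \cite[Section VI.17]{CH} and \cite[Section I.2]{He}.

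\begin{lemma}\label{lem_laplace}
Let $R>0$, and let $g$ be a continuous function of polynomial growth on $[0,\infty)$. If $\big|\int_0^\infty e^{-\lambda r^2}g(r)\,dr\big|\leq Ce^{-\lambda R^2}$ for all $\lambda\geq1$, then $g=0$ on $[0,R]$.
\end{lemma}

\begin{proof}
Let $0<\rho<R$. Expanding the outer exponential in its power series, we get
$$\left|\int_0^\infty\Big(1-\exp\big(-e^{\lambda(\rho^2-r^2)}\big)\Big)g(r)\,dr\right|
\leq C\sum_{j=1}^\infty\frac{e^{-j\lambda(R^2-\rho^2)}}{j!}.$$
As $\lambda\to\infty$, the right side tends to $0$. The factor in front of $g$ lies between $0$ and $\min(1,e^{\rho^2-r^2})$, and it tends to $1$ for $r<\rho$ and to $0$ for $r>\rho$. Hence $\int_0^\rho g(r)\,dr=0$ for every $\rho<R$.
\end{proof}

\begin{lemma}\label{lem_balls}
Let $Q\in L^\infty_{\rm loc}(\R^n)$ and let $V\subset\R^n$ be open. If $\int_{B(y,r)}Q\,dx=0$ for all $y\in V$ and $0<r<r_0$, then $Q=0$ almost everywhere on $B(y,r_0)$ for each $y\in V$.
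\end{lemma}

\begin{proof}
For such $y$ and $r$,
$$\int_{\R^n}Q(x)\,(r^2-|x-y|^2)_+\,dx=\int_0^r2\rho\int_{B(y,\rho)}Q(x)\,dx\,d\rho=0.$$
Differentiation in $y_j$ gives $\int_{B(y,r)}(x_j-y_j)Q\,dx=0$. Thus $x_jQ$ satisfies the same hypothesis as $Q$. By induction, $Q$ is orthogonal on $B(y,r)$ to all polynomials, and so it vanishes there.
\end{proof}

\subsection{An averaging formula for heat kernels}
For $s<t<s'$ we have
\begin{equation}\label{bridge}
k(t-s,x)\,k(s'-t,x)=k(s'-s,0)\,k\big(\sigma(s,t,s'),x\big),
\end{equation}
where
$$\sigma(s,t,s')=\Big(\frac1{t-s}+\frac1{s'-t}\Big)^{-1}=\frac{(t-s)(s'-t)}{s'-s}.$$
We shall average over subintervals $(s,s')$ of $(0,1)$. Let $\gamma(X)=(X-1)^2/(4X)$, which is strictly increasing for $X\geq1$. For $\tau>1$ and $0<s<s'<1$, put
$$W_\tau(s,s')=\frac1{(s'-s)^2}\left(\frac{s(1-s')}{s'-s}-\gamma(\tau)\right)_+^{-1/2},$$
where $c_+^{-1/2}$ means $c^{-1/2}$ if $c>0$ and $0$ otherwise. The exponent is chosen so that we can use Abel's integral
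\begin{equation}\label{abel}
\int_{c_1}^{c_2}\frac{d\xi}{\sqrt{(\xi-c_1)(c_2-\xi)}}=\pi,\qquad c_1<c_2.
\end{equation}

\begin{lemma}\label{lem_average}
For $\tau>1$, $0<t<1$ and every Borel function $F\geq0$ on $(0,\infty)$,
\begin{equation}\label{average}
\int_0^t\!\int_t^1F\big(\sigma(s,t,s')\big)\,W_\tau(s,s')\,ds'\,ds
=\pi\int_\tau^\infty F\Big(\frac{t(1-t)}X\Big)\,\frac{dX}{X^{3/2}}.
\end{equation}
Moreover, $W_\tau(s,s')=0$ unless $s'-s<1/\tau$, and
\begin{equation}\label{mass}
\iint_{0<s<s'<1}(s'-s)\,W_\tau(s,s')\,ds\,ds'=2\pi\tau^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The substitution
\begin{align*}
\xi&=t(1-t)\Big(\frac1{t-s}-\frac1t\Big)=\frac{s(1-t)}{t-s},\\
\eta&=t(1-t)\Big(\frac1{s'-t}-\frac1{1-t}\Big)=\frac{t(1-s')}{s'-t}
\end{align*}
maps $(0,t)\times(t,1)$ diffeomorphically onto $(0,\infty)^2$. With $X=1+\xi+\eta$, it gives
$$\sigma(s,t,s')=\frac{t(1-t)}X,\qquad\frac{s(1-s')}{s'-s}=\frac{\xi\eta}X,\qquad
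\frac{ds\,ds'}{(s'-s)^2}=\frac{d\xi\,d\eta}{X^2}.$$
In the variables $(X,\xi)$, the left side of \eqref{average} is therefore
$$\int_1^\infty F\Big(\frac{t(1-t)}X\Big)\left(\int_0^{X-1}\big(\xi(X-1-\xi)-X\gamma(\tau)\big)_+^{-1/2}\,d\xi\right)\frac{dX}{X^{3/2}}.$$
The quadratic in $\xi$ has maximum $X(\gamma(X)-\gamma(\tau))$, so the inner integral is $0$ if $X\leq\tau$. If $X>\tau$, the quadratic has two roots in $(0,X-1)$, and the inner integral is $\pi$ by \eqref{abel}. This proves \eqref{average}. Taking $F=1$ and integrating in $t$ gives \eqref{mass}.

Finally, let $h=s'-s$. Since $s+(1-s')=1-h$, we have $s(1-s')/h\leq(1-h)^2/(4h)=\gamma(1/h)$. Thus $W_\tau(s,s')\neq0$ forces $1/h>\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_loc}}
Fix $0<R<d(y_0)$. Let $V\subset\tO$ be an open neighbourhood of $y_0$ on which the hypothesis holds and $d>R$. Fix $y\in V$.

\smallskip
\noindent\emph{Step 1: removing the boundary.}
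Let $0<s<t<s'<T$. Write $k_1,K_1,H_1$ for the kernels with pole $y$ at time $t-s$, and $k_2,K_2,H_2$ for those at time $s'-t$. By \eqref{K_basic} and \eqref{H_est}, on $\Omega$ we have
$$0\leq k_1k_2-K_1K_2=k_1H_2+H_1K_2\leq C(k_1+k_2)\,e^{-\frac{R^2}{4(s'-s)}}.$$
The integral of $qK_1K_2$ over $(s,s')\times\Omega$ is zero by hypothesis. Also $\int_{\R^n}k_j\,dx=1$ and $k(s'-s,0)\geq(4\pi T)^{-n/2}$. Hence \eqref{bridge} yields
\begin{equation}\label{free_est}
\left|\int_s^{s'}\!\!\int_{\R^n}q(t,x)\,k\big(\sigma(s,t,s'),x-y\big)\,dx\,dt\right|\leq C\,(s'-s)\,e^{-\frac{R^2}{4(s'-s)}},
\end{equation}
with $C$ independent of $s$ and $s'$.

\smallskip
\noindent\emph{Step 2: integrals over ellipsoids.}
Put
$$m(t,r)=\int_{B(y,r)}\frac{q(t,x)}{|x-y|^{n-1}}\,dx,\qquad\beta(t)=\sqrt{t(1-t)}.$$
Then $m(t,0)=0$, and $m$ is Lipschitz in $r$, uniformly in $t$. We claim that, whenever $0\leq t_0<t_0+\ell\leq T$,
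\begin{equation}\label{ellipsoid}
U(r):=\int_0^1m\big(t_0+\ell t,\,r\beta(t)\big)\,\frac{dt}{\beta(t)}=0\qquad\text{for }0<r<R.
\end{equation}
The proof uses only \eqref{free_est} and the boundedness of $q$. Replacing $q$ by $q(t_0+\ell t,y+\sqrt\ell\,x)$ turns \eqref{free_est} into the same estimate for $0<s<s'<1$, with centre $0$ and with $R/\sqrt\ell$ in place of $R$. It turns $m(t,r)$ into $\ell^{-1/2}m(t_0+\ell t,\sqrt\ell\,r)$. So it suffices to prove the claim for $t_0=0$, $\ell=1$ and $y=0$.

Integrate \eqref{free_est} against $W_\tau(s,s')\,ds\,ds'$, and apply Lemma~\ref{lem_average} with $F=k(\cdot,x)$. Fubini's theorem applies by \eqref{mass}. Since only $s'-s<1/\tau$ contributes, we obtain
\begin{equation}\label{averaged_est}
\left|\int_0^1\!\!\int_{\R^n}q(t,x)\int_\tau^\infty k\Big(\frac{\beta(t)^2}X,x\Big)\frac{dX}{X^{3/2}}\,dx\,dt\right|\leq Ce^{-\tau R^2/4},\qquad\tau>1.
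\end{equation}
For $x\neq0$, the substitution $X=\tau\beta^2r^2/|x|^2$ gives
$$\int_\tau^\infty k\Big(\frac{\beta^2}X,x\Big)\frac{dX}{X^{3/2}}
=\frac{2\,\tau^{(n-1)/2}}{(4\pi)^{n/2}\,\beta\,|x|^{n-1}}\int_{|x|/\beta}^\infty e^{-\tau r^2/4}\,r^{n-2}\,dr.$$
Insert this in \eqref{averaged_est} and integrate in $x$ and $t$ first. As $\tau^{(n-1)/2}\geq1$, the result is
$$\left|\int_0^\infty e^{-\tau r^2/4}\,r^{n-2}\,U(r)\,dr\right|\leq Ce^{-\tau R^2/4},\qquad\tau>1.$$
The function $U$ is Lipschitz on $[0,\infty)$, so Lemma~\ref{lem_laplace} with $\lambda=\tau/4$ proves \eqref{ellipsoid}.

\smallskip
\noindent\emph{Step 3: spherical means.}
We return to the original $q$. With $t=\sin^2(\theta/2)$ we have $\beta=\frac12\sin\theta$ and $dt/\beta=d\theta$, so \eqref{ellipsoid} reads
$$\int_0^\pi m\big(t_0+\ell\sin^2(\theta/2),\,r\sin\theta\big)\,d\theta=0,\qquad0<r<R/2.$$
The range of $r$ does not depend on $\ell$. Let $\chi\in C_0^\infty((0,T))$. For small $\ell$, multiply by $\chi(t_0)$, integrate in $t_0$, and move the time shift onto $\chi$. Letting $\ell\to0$, we find that the continuous function $m_\chi(r)=\int\chi(t)m(t,r)\,dt$ satisfies
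$$0=\int_0^\pi m_\chi(r\sin\theta)\,d\theta=2\int_0^r\frac{m_\chi(\rho)}{\sqrt{r^2-\rho^2}}\,d\rho,\qquad0<r<R/2.$$
For $0<r_1<R/2$, multiply by $r(r_1^2-r^2)^{-1/2}$ and integrate over $0<r<r_1$. By \eqref{abel} in the variable $\xi=r^2$, this gives $\pi\int_0^{r_1}m_\chi(\rho)\,d\rho=0$. Hence $m_\chi=0$ on $(0,R/2)$.

Let $Q(x)=\int\chi(t)q(t,x)\,dt$. In polar coordinates about $y$,
$$\int_{B(y,r)}Q\,dx=\int_0^r\rho^{n-1}\,m_\chi'(\rho)\,d\rho=0,\qquad0<r<R/2.$$
This holds for every $y\in V$, so $Q=0$ on $B(y_0,R/2)$ by Lemma~\ref{lem_balls}. Since $\chi$ and $R<d(y_0)$ are arbitrary, the theorem follows.\qed

\section{Proofs of Theorem~\ref{thm_lin} and Theorem~\ref{thm_density}}\label{sec_global}

To pass from the local result to the global one, we move the poles.

\begin{proof}[Proof of Theorem~\ref{thm_density}]
Let $G$ be the set of points of $\tO$ that have a neighbourhood $V$ such that
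$$\Phi(s,y;s',z)=0\qquad\text{for all }y,z\in V\text{ and }0<s<s'<T.$$
The set $G$ is open, and it contains $\omega$ by \eqref{orth} and \eqref{admissible}. Let $y_0\in G$ and $B=B(y_0,d(y_0)/2)$. By Theorem~\ref{thm_loc}, $q=0$ on $(0,T)\times B$. We claim that $B\subset G$.

Only points $x\in\Omega\setminus B$ contribute to \eqref{def_Phi}. By \eqref{K_basic}, both kernels in that integral are then bounded, uniformly for $y,z$ in compact subsets of $B$. By symmetry of $K$, the first kernel is a smooth solution of the backward heat equation in $(s,y)\in\R\times B$, and the second is a smooth solution of the heat equation in $(s',z)\in\R\times B$. Dominated convergence and Fubini's theorem show that, for $y,z\in B$, the function $\Phi$ is continuous and solves these two equations in the sense of distributions. It is therefore real analytic in each of $y$ and $z$ separately. It vanishes when both are near $y_0$. Analytic continuation, first in $y$ and then in $z$, proves the claim.

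If $y_j\in G$ and $y_j\to y\in\tO$, then $y\in B(y_j,d(y_j)/2)\subset G$ for large $j$. Thus $G$ is also closed in the connected set $\tO$, and $G=\tO$. Theorem~\ref{thm_loc} now applies at every point, so $q=0$.
\end{proof}

The boundary measurements enter through Green's formula. If $w\in H^{1,2}(M)$ vanishes at $t=0$ and on $\Sigma$, and if $\p_\nu w=0$ on $(0,T)\times\Gamma$, then
\begin{equation}\label{green}
\int_Mv\,(\p_t-\Delta)w\,dx\,dt=-\int_\Sigma v\,\p_\nu w\,dS\,dt=0\qquad\text{for all }v\in\W_-.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_lin}]
Let $P:L^2(M)\to H^{1,2}(M)$ be the bounded inverse of $\p_t-\Delta$ with zero initial and lateral values. Take $u\in\W_+$ and $f=u|_\Sigma$. The solution with potential $\varepsilon q_j$ and boundary value $f$ satisfies $u_\varepsilon=u-\varepsilon P(q_ju_\varepsilon)$. The Neumann series for this equation gives
$$\mathcal S_{q_j}^\Gamma f=-\p_\nu P(q_ju)|_{(0,T)\times\Gamma}.$$
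So \eqref{green} applies to $w=P((q_1-q_2)u)$, and it shows that $q_1-q_2$ satisfies \eqref{orth}. By Theorem~\ref{thm_density}, $q_1=q_2$.
\end{proof}

\section{Proof of Theorem~\ref{thm_semi}}\label{sec_semi}

Suppose that $\mathcal N_{a_1}^\Gamma=\mathcal N_{a_2}^\Gamma$ but $a_1\neq a_2$. By (H), there is a least $N\geq2$ for which the continuous function $b=\frac1{N!}\p_\mu^N(a_1-a_2)(\cdot,\cdot,0)$ is not identically zero. Uniformly on $\overline M$, for $|\mu|\leq1$ and $j=1,2$,
\begin{equation}\label{taylor}
|a_j|\leq C\mu^2,\qquad|\p_\mu a_j|\leq C|\mu|,\qquad|a_1-a_2-b\mu^N|\leq C|\mu|^{N+1}.
\end{equation}

Take $u\in\W_+$ and $v\in\W_-$, and choose $T'\in(0,T)$ with $v=0$ for $t\geq T'$. Cutting off $u|_\Sigma$ after time $T'$, we obtain $f\in C_0^\infty((0,T)\times\Gamma)$ with $f=u|_\Sigma$ for $t\leq T'$. For small $\varepsilon>0$, let $u_j$ solve \eqref{semi} with reaction term $a_j$ and boundary value $\varepsilon f$.

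Write $\|\cdot\|_t$ for the supremum norm on $[0,t]\times\overline\Omega$. If $w$ has zero initial values, and zero lateral values up to time $t$, the maximum principle gives
\begin{equation}\label{max}
\|w\|_t\leq T\,\|(\p_t-\Delta)w\|_t.
\end{equation}
In particular, $\|u_j-\varepsilon u\|_t\leq CT\|u_j\|_t^2$ as long as $t\leq T'$ and $\|u_j\|_t\leq1$. For small $\varepsilon$, the continuous function $t\mapsto\|u_j\|_t$, which starts at $0$, therefore cannot reach the value $(1+\|u\|_T)\varepsilon$ on $[0,T']$. It follows that $u_j=\varepsilon u+O(\varepsilon^2)$. Here and below, errors are measured in $\|\cdot\|_{T'}$.

By \eqref{taylor}, the difference $w=u_1-u_2$ satisfies
\begin{align*}
(\p_t-\Delta)w&=-(a_1-a_2)(t,x,u_2)-\big(a_1(t,x,u_1)-a_1(t,x,u_2)\big)\\
&=-\varepsilon^Nb\,u^N+O(\varepsilon^{N+1})+O(\varepsilon\|w\|_{T'}).
\end{align*}
Then \eqref{max} gives $\|w\|_{T'}=O(\varepsilon^N)$, so the last term is also $O(\varepsilon^{N+1})$. Since the two Dirichlet-to-Neumann maps agree, \eqref{green} applies to $w$. Dividing by $\varepsilon^N$ and letting $\varepsilon\to0$, we get
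$$\int_Mb\,u^N\,v\,dx\,dt=0\qquad\text{for all }u\in\W_+,\ v\in\W_-.$$

Fix $u_0\in\W_+$, replace $u$ by $u_0+\lambda u$, and take the coefficient of $\lambda$. This shows that $q=b\,u_0^{N-1}$ satisfies \eqref{orth}, so $b\,u_0^{N-1}=0$ by Theorem~\ref{thm_density}. By \eqref{admissible} we may choose $u_0(t,x)=K(t-s,x,y)$ with $y\in\omega$ and $0<s<T$. By \eqref{K_basic} this function is positive on $(s,T)\times\Omega$, so $b=0$ there. Letting $s\to0$ gives $b\equiv0$, a contradiction.\qed

\end{document}
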